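\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lex}{>_{\mathrm{lex}}}

\begin{document}

\begin{center}
{\Large Anonymous Voting and Obvious Strategy-proofness\\[4pt]
with Respect to a Partition: A Short Proof}\bigskip

\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\small \underline{Abstract}: Arribillaga, Mass\'o and Neme (2024) characterize the voting rules for two alternatives that are anonymous relative to a partition of the agents and obviously strategy-proof with respect to it. We give a short, self-contained proof of their theorem. The rules in question compare a vector of vote counts lexicographically with a vector of quotas. One inequality, read off the node at which a family of plays first separates, yields both the order of the counts and the quotas.

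\noindent\textsc{Keywords:} Obvious strategy-proofness; Committees; Lexicographic order.\\
\textsc{JEL Classification Number:} D71.}
\end{quote}

\section{Introduction}

We give a short proof of the main characterization in Arribillaga, Mass\'o and Neme (2024), henceforth AMN. Their Theorem 2 identifies the voting rules for two alternatives that are anonymous relative to a partition of the agents and \textit{obviously strategy-proof with respect to} that partition.

Under the obvious strategy-proofness of Li (2017), an agent who considers a deviation compares the worst outcome of conforming with the best outcome of deviating. AMN divide the agents into blocks and let her hold the strategies of her own block fixed in this comparison. With a single block this is strategy-proofness, and with singleton blocks it is Li's notion.

Both extremes are well understood when there are two alternatives and preferences are strict. The strategy-proof rules are those given by committees (Barber\`a, Sonnenschein and Zhou (1991)). For the obviously strategy-proof ones, see Bade and Gonczarowski (2017) and Arribillaga, Mass\'o and Neme (2020). For a general partition, the only proof of the characterization that we know of is AMN's. Its necessity part has three stages. The implementing game is first converted into a round table mechanism, following Mackenzie (2020), in which each agent moves at most once. Two properties of minimal winning coalitions are then proved by an induction along the histories of that mechanism (their Lemma 2 and Appendix). Finally, these properties are used to prove two inclusions between families of minimal winning coalitions.

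The proof below needs none of these stages. We first restate the conclusion: for some order of the blocks, an alternative $x$ is chosen exactly when the vector of votes for $x$, counted block by block, lexicographically exceeds a vector of quotas. To find the next block of the order, we fix the preferences in the earlier blocks and look at the last node shared by all the remaining plays of the given game. Obvious dominance at that node says that one more vote in the mover's block outweighs all the votes of the other remaining blocks. The quota of that block is simply the largest count with which $x$ can still lose. The same lexicographic comparison proves sufficiency, and it reduces AMN's result on strong anonymity (their Theorem 3) to a few lines.

The idea of examining the first agent who has a real choice is not new. Bade and Gonczarowski (2017, Section 4) use it against supermajority rules, and AMN use it, inside a round table mechanism, to order the blocks. Arguments at the node where two plays diverge are also common; see for instance Panda and Pramanik (2026). The game in our sufficiency proof is AMN's, without its early stopping. Our contribution is to apply the first idea directly to an arbitrary game, and to organize the whole proof around the lexicographic order.

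Section 2 fixes notation. Section 3 recalls the solution concept and proves the one fact about general games that we need. Section 4 proves the two characterizations. No result from the literature is used in the proofs.

\section{Preliminaries}

\subsection{Basic notation and definitions}

The agents in $N=\{1,\dots,n\}$ choose between two alternatives, $x$ and $y$. Each agent has one of two strict preferences: $P^x$, which ranks $x$ first, or $P^y$, which ranks $y$ first. We identify a preference profile with the \emph{coalition} $M\subseteq N$ of agents who have $P^x$, so a \emph{social choice function} is a map $f:2^N\to\{x,y\}$. We order the alternatives by $x>y$.

A \emph{committee} is a family $\cC\subseteq 2^N$ that is closed under taking supersets. Coalitions in $\cC$ \emph{win} and the others \emph{lose}. A committee is determined by the family $\cC_m$ of its minimal members. Its \emph{extended majority voting rule} $f_\cC$ chooses $x$ at $M$ if $M$ wins and $y$ otherwise. An agent is a \emph{dummy} if she belongs to no member of $\cC_m$. Thus, if $j$ is not a dummy, there is a losing coalition $L$ such that $L\cup\{j\}$ wins.

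Throughout, $\cS$ is a partition of $N$ into $K$ nonempty \emph{blocks}, and $S^i$ is the block that contains $i$.

\subsection{Extensive game forms}

A \emph{game} $\Gamma$ is an extensive game form with players $N$, possibly with imperfect information, whose terminal nodes are labeled $x$ or $y$. As usual, no path meets an information set twice.\footnote{This is part of the standard definition (Kuhn (1953)) and is weaker than perfect recall, which we do not assume. AMN leave it implicit. Without it an information set could precede itself, and Definition \ref{def:od} would impose nothing there.} For information sets $I'$ and $I$ of one agent we write, as AMN do, $I'\prec I$ if each node of $I'$ strictly precedes some node of $I$.

A \emph{strategy} $\sigma_i$ picks a choice at each information set of $i$. Play according to a strategy profile $\sigma$ leads from any node $z$ to a terminal node, whose label we denote by $g(z,\sigma)$. The root is $z_0$. For $S\subseteq N$, a node is \emph{compatible} with $\sigma_S=(\sigma_j)_{j\in S}$ if all moves by members of $S$ on the path to it follow $\sigma_S$.

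A \emph{type-strategy profile} gives each agent $i$ a strategy $\sigma_i^x$ for the preference $P^x$ and a strategy $\sigma_i^y$ for $P^y$. We write $\sigma^M$ for the strategy profile in which $i$ uses $\sigma_i^x$ if $i\in M$ and $\sigma_i^y$ otherwise.

\section{Obvious strategy-proofness with respect to a partition}

\subsection{Definition}

The following are AMN's Definitions 1--3, stated for our setting.

\begin{definition}\label{def:od}
Let $i\in N$ and $S=S^i$. Given $\sigma_S$ and a strategy $\sigma_i'$, let $I$ be an information set of $i$ such that $\sigma_i$ and $\sigma_i'$ differ at $I$ and agree at every $I'\prec I$. The set $E$ of nodes of $I$ that are compatible with $\sigma_S$ is called an \emph{earliest point of departure}.

The strategy $\sigma_i$ is \emph{obviously dominant with respect to $\cS$} for a preference of $i$ if, for every $\sigma_{S\setminus\{i\}}$, every $\sigma_i'$ and every such $E$, that preference ranks
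\[
g\big(z,(\sigma_i,\sigma_{S\setminus\{i\}},\tau_{-S})\big)
\quad\text{weakly above}\quad
g\big(z',(\sigma_i',\sigma_{S\setminus\{i\}},\tau'_{-S})\big)
\]
for all $z,z'\in E$ and all strategies $\tau_{-S},\tau'_{-S}$ of the agents outside $S$.
\end{definition}

\begin{definition}\label{def:osp}
A social choice function $f$ is \emph{obviously strategy-proof (OSP) with respect to $\cS$} if there are a game and a type-strategy profile such that $g(z_0,\sigma^M)=f(M)$ for all $M\subseteq N$ and, for all $i$, the strategies $\sigma_i^x$ and $\sigma_i^y$ are obviously dominant with respect to $\cS$ for $P^x$ and $P^y$, respectively.
\end{definition}

\subsection{A general lemma}

Suppose that the preferences outside a set $U$ are fixed and the outcome is still open. Lemma \ref{lem:split} finds an agent in $U$ whose vote outweighs all the votes in $U$ outside her own block.

\begin{lemma}\label{lem:split}
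Let $f$ be OSP with respect to $\cS$, and let $T,U\subseteq N$ be disjoint with $f(T)\neq f(T\cup U)$. Then there is $i\in U$ such that $f(M)\geq f(M')$ for all coalitions $M,M'$ between $T$ and $T\cup U$ that satisfy
\begin{equation}\label{eq:pair}
i\in M\quad\text{and}\quad M'\cap S^i=(M\cap S^i)\setminus\{i\}.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.}
Take a game and a type-strategy profile as in Definition \ref{def:osp}. Let $z$ be the last node common to the paths of all the profiles $\sigma^M$ with $T\subseteq M\subseteq T\cup U$. Since $f(T)\neq f(T\cup U)$, the node $z$ is not terminal. Some agent $i$ moves there, at an information set $I$, and two of the paths leave $z$ by different choices. Her choice depends only on whether $i\in M$. Hence $i\in U$ and $\sigma_i^x(I)\neq\sigma_i^y(I)$.

Let $\sigma_i'$ agree with $\sigma_i^x$ at all $I'\prec I$ and with $\sigma_i^y$ elsewhere. No information set met at or after $z$ satisfies $I'\prec I$, since some path would then meet $I$ twice. So $\sigma_i'$ agrees with $\sigma_i^y$ from $z$ on.

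Now let $M,M'$ be as in the statement and put $S=S^i$. The paths of $\sigma^M$ and $\sigma^{M'}$ both pass through $z$. In particular, $z$ is compatible with $\sigma^M_S$, so it lies in an earliest point of departure for $\sigma^M_S$ and $\sigma_i'$. By (\ref{eq:pair}), $\sigma^M_i=\sigma_i^x$, and the profile $(\sigma_i',\sigma^M_{S\setminus\{i\}},\sigma^{M'}_{-S})$ agrees with $\sigma^{M'}$ from $z$ on. Obvious dominance of $\sigma_i^x$ therefore gives
\[
f(M)=g(z,\sigma^M)\ \geq\ g\big(z,(\sigma_i',\sigma^M_{S\setminus\{i\}},\sigma^{M'}_{-S})\big)=f(M').
\tag*{$\blacksquare$}
\]

\section{Anonymous extended majority voting rules}

\subsection{Anonymity relative to a partition}

A committee is \emph{anonymous relative to $\cS$} if it has no dummies and is invariant under the permutations of $N$ that map each block to itself. The second condition says that whether $M$ wins depends only on the counts $|M\cap S|$, $S\in\cS$.

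Given an order $\cS^o=(S_1,\dots,S_K)$ of the blocks, the \emph{count vector} of $M$ is
\[
c(M)=(|M\cap S_1|,\dots,|M\cap S_K|).
\]
An integer vector of quotas $Q=(q_1,\dots,q_K)$ is \emph{compatible} if $0\leq q_k\leq|S_k|$ for all $k$ and $q_K<|S_K|$. AMN define $\cC_{\cS^o,Q}$ as the family of all coalitions that, for some $k$, consist of $q_t$ members of $S_t$ for each $t\leq k$ and one further member of $S_k$. In other words, $M\in\cC_{\cS^o,Q}$ if and only if
\begin{equation}\label{eq:min}
c(M)=(q_1,\dots,q_{k-1},q_k+1,0,\dots,0)\quad\text{for some }k\in\{1,\dots,K\}.
\end{equation}

\begin{theorem}[AMN, Theorem 2]\label{thm:main}
Let $\cC$ be a committee that is anonymous relative to $\cS$. Then $f_\cC$ is OSP with respect to $\cS$ if and only if $\cC_m=\cC_{\cS^o,Q}$ for some order $\cS^o$ of $\cS$ and some compatible vector of quotas $Q$.
\end{theorem}

We first restate the condition. Write $a\lex b$ if $a\neq b$ and $a$ is the larger vector at the first coordinate where the two differ.

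\begin{lemma}\label{lem:lex}
Let $\cC$ be a committee, $\cS^o$ an order and $Q$ a compatible vector. Then $\cC_m=\cC_{\cS^o,Q}$ if and only if
\begin{equation}\label{eq:lex}
\cC=\{M\subseteq N\mid c(M)\lex Q\}.
\end{equation}
\end{lemma}

\noindent\textbf{Proof.}
Adding an agent raises $c(M)$ lexicographically, so the right side of (\ref{eq:lex}) is a committee. It suffices to show that its minimal members are the coalitions (\ref{eq:min}). These coalitions belong to it, and each of its members contains one of them: take for $k$ the first coordinate at which $c(M)$ differs from $Q$. Removing an agent from a coalition (\ref{eq:min}) leaves a count vector that either equals $(q_1,\dots,q_k,0,\dots,0)$ or first differs from $Q$ by falling short of some $q_t$ with $t<k$. Neither exceeds $Q$.\hfill$\blacksquare$\medskip

For instance, with blocks of sizes $3$, $5$ and $2$ and $Q=(2,5,0)$, as in AMN's Example 2, the minimal winning coalitions are those with count vector $(3,0,0)$ or $(2,5,1)$.\medskip

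\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Write $f=f_\cC$. By Lemma \ref{lem:lex} we may use (\ref{eq:lex}) in place of $\cC_m=\cC_{\cS^o,Q}$.\smallskip

\noindent$(\Rightarrow)$ We choose the pairs $(S_1,q_1),\dots,(S_K,q_K)$ one at a time. Let $\cT_k$ be the family of coalitions that have exactly $q_t$ members in $S_t$ for every $t<k$, so that $\cT_1=2^N$. At Step $k$ we shall ensure that
\begin{equation}\label{eq:step}
M\in\cT_k\ \text{ wins if } |M\cap S_k|>q_k\ \text{ and loses if } |M\cap S_k|<q_k.
\end{equation}

\underline{Step $k$} ($1\leq k\leq K$): Let $U$ be the union of the blocks not yet chosen, and pick $j\in U$. Since $j$ is not a dummy, there is a losing $L$ such that $L\cup\{j\}$ wins. These two coalitions have the same counts in $S_1,\dots,S_{k-1}$. Both lie in $\cT_k$: otherwise (\ref{eq:step}), at the first step where their count misses the quota, would give them the same outcome.

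Put $T=L\setminus U$. Then $T$ loses and $T\cup U$ wins. Let $i\in U$ be the agent given by Lemma \ref{lem:split}, and set $S_k=S^i$. We claim that
\begin{equation}\label{eq:key}
f(M)\geq f(M')\quad\text{for all }M,M'\in\cT_k\text{ with }|M\cap S_k|>|M'\cap S_k|.
\end{equation}
Adding members of $S_k$ to $M'$ cannot lower $f(M')$, so we may assume that the two counts differ by exactly one. By anonymity, we may replace each of $M$ and $M'$ by any coalition with the same counts in all blocks. Choose the replacements so that both coincide with $T$ outside $U$ and (\ref{eq:pair}) holds. Lemma \ref{lem:split} now gives (\ref{eq:key}).

Let $q_k$ be the largest value of $|M\cap S_k|$ over the losing coalitions $M\in\cT_k$; there is at least one such coalition, namely $L$. The first half of (\ref{eq:step}) holds by this choice, and the second half follows from (\ref{eq:key}). This completes Step $k$.

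After Step $K$, (\ref{eq:step}) shows that a coalition with $c(M)\neq Q$ wins if and only if $c(M)\lex Q$. By the choice of $q_K$, some coalition with $c(M)=Q$ loses, and by anonymity all of them do. This proves (\ref{eq:lex}). Finally, the coalition $L\cup\{j\}$ of Step $K$ lies in $\cT_K$ and wins, so it has more than $q_K$ members in $S_K$. Hence $q_K<|S_K|$, and $Q$ is compatible.\smallskip

\noindent$(\Leftarrow)$ Assume (\ref{eq:lex}). Let the blocks vote in the order $S_1,\dots,S_K$. Each agent votes once, for $x$ or for $y$, having seen the votes of the earlier blocks and nothing else. The outcome is $f(M)$, where $M$ is the set of agents who voted for $x$. Let $\sigma_i^x$ always vote for $x$ and $\sigma_i^y$ always for $y$. Then $g(z_0,\sigma^M)=f(M)$ for all $M$.

Fix $i\in S_k$, an information set $I$ of $i$, and strategies of the other members of $S_k$. The set $I$ determines the votes of the earlier blocks, and hence their counts $c_1,\dots,c_{k-1}$. Those votes and the fixed strategies determine the number $m$ of other members of $S_k$ who vote for $x$. So, from any node of $I$ compatible with these strategies, the final count vector is
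\[
\begin{array}{ll}
(c_1,\dots,c_{k-1},m+1,\ast,\dots,\ast)&\text{if $i$ votes for $x$,}\\[2pt]
(c_1,\dots,c_{k-1},m,\ast,\dots,\ast)&\text{if $i$ votes for $y$,}
\end{array}
\]
where only the starred entries depend on the later blocks. Every vector of the first kind lexicographically exceeds every vector of the second kind. By (\ref{eq:lex}), every outcome that can follow a vote for $x$ is therefore $\geq$ every outcome that can follow a vote for $y$. Since departing at $I$ means casting the opposite vote, both $\sigma_i^x$ and $\sigma_i^y$ are obviously dominant with respect to $\cS$.\hfill$\blacksquare$

\begin{remark}
\upshape AMN's game stops after the first block whose count differs from its quota. By (\ref{eq:lex}), the later votes can no longer affect the outcome at that point. The argument for $(\Leftarrow)$ thus applies to their game as well, which gives their Remark 4.
\end{remark}

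\subsection{Strong anonymity}

A committee other than $\emptyset$ and $2^N$ is \emph{strongly anonymous} if it is invariant under all permutations of $N$. It then consists of the coalitions with at least $q$ members, for some \emph{quota} $q\in\{1,\dots,n\}$.

\begin{theorem}[AMN, Theorem 3]\label{thm:strong}
Let $\cC$ be strongly anonymous with quota $q$. Then $f_\cC$ is OSP with respect to $\cS$ if and only if \textup{(i)} $q\in\{1,n\}$, or \textup{(ii)} $K=1$, or \textup{(iii)} $K=2$ and one block is a singleton.
\end{theorem}

\noindent\textbf{Proof.}
The committee is anonymous relative to $\cS$. By Theorem \ref{thm:main} and Lemma \ref{lem:lex}, we only have to decide when it has the form (\ref{eq:lex}).\smallskip

\noindent$(\Rightarrow)$ Suppose that (\ref{eq:lex}) holds and (i)--(iii) all fail. Then $1<q<n$, and there are two agents $j,j'$ outside $S_1$. Pick $i\in S_1$ and a set $B$ of $q-2$ agents other than $i,j,j'$, which is possible because $0\leq q-2\leq n-3$. Then $B\cup\{i\}$ loses and $B\cup\{j,j'\}$ wins, although the former has more members in $S_1$. This contradicts (\ref{eq:lex}).\smallskip

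\noindent$(\Leftarrow)$ In case (i), take any order, with $Q=(0,\dots,0)$ if $q=1$ and $Q=(|S_1|,\dots,|S_{K-1}|,|S_K|-1)$ if $q=n$. In case (ii), take $Q=(q-1)$. In case (iii), put the singleton last and take $Q=(q-1,0)$.\hfill$\blacksquare$

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{2pt}}

\item Arribillaga, R.~P., J.~Mass\'o and A.~Neme (2020). ``On obvious strategy-proofness and single-peakedness,'' \textit{Journal of Economic Theory} 186, 104992.

\item Arribillaga, R.~P., J.~Mass\'o and A.~Neme (2024). ``Obvious strategy-proofness with respect to a partition,'' arXiv:2409.05315.

\item Bade, S. and Y.~A.~Gonczarowski (2017). ``Gibbard-Satterthwaite success stories and obvious strategyproofness,'' arXiv:1610.04873.

\item Barber\`a, S., H.~Sonnenschein and L.~Zhou (1991). ``Voting by committees,'' \textit{Econometrica} 59, 595--609.

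\item Kuhn, H.~W. (1953). ``Extensive games and the problem of information,'' in \textit{Contributions to the Theory of Games II}, Princeton University Press, 193--216.

\item Li, S. (2017). ``Obviously strategy-proof mechanisms,'' \textit{American Economic Review} 107, 3257--3287.

\item Mackenzie, A. (2020). ``A revelation principle for obviously strategy-proof implementation,'' \textit{Games and Economic Behavior} 124, 512--533.

\item Panda, A. and A.~Pramanik (2026). ``Obviously strategy-proof choice of social acts,'' arXiv:2605.30515.

\end{list}

\end{document}
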